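\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\mathrm{diam}}

\title[Diameter of random spanning trees in random environment]
{A short proof of the diameter bounds for random spanning trees in random environment}
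\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random spanning tree in random environment (RSTRE) on the complete graph with $n$ vertices is known to have diameter of order $n^{1/2}$ at low disorder and of order $n^{1/3}$ at high disorder. We give a short proof of both statements that assumes no result on the diameter of uniform or minimum spanning trees, and none on near-critical random graphs.

At low disorder, the main step is a comparison of two determinants by eigenvalue interlacing. At high disorder, we combine an exchange of two edges with a one-arm estimate. The second argument also removes a factor $\log n$ from the known condition on the disorder strength.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{uniform spanning tree} (UST) and the \textit{minimum spanning tree} (MST) are the infinite and zero temperature limits of one Gibbs measure, the \textit{random spanning tree in random environment} (RSTRE). In this paper, we give a simpler proof of the main theorem of Makowiec's thesis \cite{Mak25}, which finds a range of temperatures where the diameter of the RSTRE has the order of that of the UST, and another where it has the order of that of the MST.

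\subsection{Uniform and minimum spanning trees}

The UST of the complete graph $K_n$ has diameter of order $n^{1/2}$ \cite{Sze83}. For expanders, this order was obtained up to logarithms by Aldous \cite{Ald90} and by Chung, Horn and Lu \cite{CHL12}. Michaeli, Nachmias and Shalev \cite{MNS21} removed the logarithms for a large class of high-dimensional graphs, using estimates on loop-erased walks and the interlacement Aldous--Broder process. Their theorem was carried over to weighted graphs in \cite{MSS23}. Recently, Cai \cite{Cai26} used log-concave polynomials to bound the expected distance between two random vertices from below by $\sqrt n-1$ on every transitive graph.

For the MST of $K_n$, Addario-Berry, Broutin and Reed \cite{ABR09} proved that the diameter has order $n^{1/3}$. They follow the largest component of the Erd\H{o}s--R\'enyi process along a geometric sequence of snapshots, and control its size, its longest path and the paths outside of it.

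\subsection{Definition of RSTRE}

Let $K_n=(V,E)$ and let $\omega=(\omega_e)_{e\in E}$ be i.i.d.\ with law $\mu$. For a disorder strength $\beta\ge0$, put $\w(e)=\exp(-\beta\omega_e)$, and write $\w(H)=\prod_{e\in H}\w(e)$ for a subgraph $H$. Given $\omega$, the RSTRE is the random spanning tree $\cT$ with law
\begin{equation}\label{eq:law}
  \bP(\cT=T)=\frac{\w(T)}{\sum_{T'}\w(T')},
\end{equation}
the sum being over all spanning trees. For arbitrary positive weights, \eqref{eq:law} is called the weighted UST. We use $\P,\E$ for the environment and $\widehat\P,\widehat\E$ for the joint law of the environment and the tree. Our hypothesis on $\mu$ is the one of \cite{Mak25}.

\begin{assumption}\label{as:mu}
The law $\mu$ lives on $[0,\infty)$, and for some $\alpha,\varrho,c_\mu>0$ its distribution function equals $F_\mu(t)=c_\mu t^\alpha$ on $[0,\varrho]$.
\end{assumption}

\subsection{Main result}

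\begin{theorem}[cf.\ {\cite[Theorem 5.3.2]{Mak25}}]\label{T:main}
Let $\mu$ satisfy Assumption \ref{as:mu}, and set $c_-=(c_\mu/200)^{1/\alpha}$ and $c_+=\alpha(\e c_\mu)^{1/\alpha}$. For every $\delta>0$ there are $C_1,C_2$, depending on $\delta$ alone, such that the following holds for $n\ge n_0(\mu,\delta)$. If $\beta\le c_-(n/\log n)^{1/\alpha}$, then
\begin{equation}\label{eq:low}
  \widehat\P\big(C_1^{-1}n^{1/2}\le\diam(\cT)\le C_1n^{1/2}\big)\ge1-\delta.
\end{equation}
If instead $\beta\ge c_+n^{1/\alpha+1/3}$, and so in particular if $\beta\ge n^{1/\alpha+1/3}\log n$, then
\begin{equation}\label{eq:high}
  \widehat\P\big(C_2^{-1}n^{1/3}\le\diam(\cT)\le C_2n^{1/3}\big)\ge1-\delta.
\end{equation}
\end{theorem}

In \cite{Mak25}, the bound \eqref{eq:high} is stated for $\beta\ge n^{1/\alpha+1/3}\log n$. For uniform $\mu$, that version of the theorem is due to Makowiec, Salvi and Sun \cite{MSS24}, and K\'usz \cite{Kus24} independently obtained essentially the same result. All three works deduce \eqref{eq:low} from the weighted form of the theorem of \cite{MNS21}. For \eqref{eq:high} they adapt \cite{ABR09} and import fine estimates on near-critical random graphs. In \cite{Mak25,MSS24}, the vertices outside the giant component require a further random walk argument, and the lower bound requires the diameter and the excess of a critical component.

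Here the theorem of \cite{MNS21} is replaced by Lemma \ref{L:subtree} and a chaining argument. The random graph estimates are replaced by Lemmas \ref{L:paths} and \ref{L:giant}, which we prove directly and which cover the whole range from the critical window to connectivity. We keep two ideas from the earlier proofs: the snapshots of \cite{ABR09}, and the observation of \cite{MSS24,Kus24} that the tree connects each cluster of one snapshot within the next snapshot. Other borrowed ideas are credited where they are used.

\subsection{Outline and notation}

Section \ref{S:prelim} lists the standard tools that we quote. Sections \ref{S:low} and \ref{S:high} are independent of each other, and prove \eqref{eq:low} and \eqref{eq:high}.

Paths are self-avoiding, $|H|$ is the number of vertices of a graph $H$, and $d$ is the graph distance in $\cT$. The letter $C$ stands for a universal constant that may change from line to line. Terms written $o(1)$ vanish as $n\to\infty$, uniformly over the range of $\beta$ under consideration.

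\section{Preliminaries}\label{S:prelim}

\subsection{Weighted USTs}\label{SS:UST}

The Laplacian of $(K_n,\w)$ is
\begin{equation}\label{eq:Lap}
  L=\sum_{uv\in E}\w(uv)(\one_u-\one_v)(\one_u-\one_v)^{\mathsf T}.
\end{equation}
For $\emptyset\ne S\subsetneq V$, let $L_S$ be $L$ without the rows and columns in $S$, and let $\lambda_1(S)\le\lambda_2(S)\le\cdots$ be its eigenvalues. When a subgraph appears in place of $S$, we mean its vertex set. If $S'$ arises from $S$ by adding $j$ vertices, Cauchy's interlacing theorem gives
\begin{equation}\label{eq:interlace}
  \lambda_i(S)\le\lambda_i(S')\le\lambda_{i+j}(S).
\end{equation}

For $q\ge0$, form the multigraph $K_n(S,q)$ by gluing $S$ into one vertex and joining every other vertex to it by an \textit{extra edge} of weight $q$. By the matrix-tree theorem, its spanning trees have total weight
\[
  D_S(q):=\det(L_S+qI).
\]
In any weighted graph, the spanning trees that contain a given tree $A$ correspond to the spanning trees of the graph with $A$ contracted, and the weights differ by the factor $\w(A)$. Hence, under $\bP_A:=\bP(\,\cdot\mid A\subseteq\cT)$, the rest of $\cT$ is the weighted UST of $K_n(A,0)$. By Wilson's theorem \cite[Theorem 4.1]{LP16}, the path in $\cT$ from a vertex $v$ to $A$ is then distributed as the loop erasure of a random walk that starts at $v$, jumps proportionally to the weights, and stops on hitting $A$.

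\subsection{Correlation and concentration inequalities}

Harris' inequality \cite{Har60} says that two bounded increasing functions of independent real random variables have non-negative covariance. The BK inequality \cite{BK85} says that, in a random graph with independent edges, two increasing events $B,B'$ occur on disjoint sets of edges with probability at most $\P(B)\P(B')$. We also use that the Erd\H{o}s--R\'enyi graph $G_{n,p}$ is connected with probability $1-o(1)$ when $np\ge2\log n$, see \cite[Chapter 7]{Bol01}. The last tool is a special case of \cite[Theorem 1.1]{Tro12}.

\begin{theorem}[Matrix Chernoff inequality]\label{T:chernoff}
Let $Y$ be a finite sum of independent positive semidefinite $N\times N$ random matrices of norm at most $2$, and suppose that $\E Y=MI$. Then all eigenvalues of $Y$ lie in $[M/2,3M/2]$ with probability at least $1-2N\e^{-M/20}$.
\end{theorem}

\section{Low disorder}\label{S:low}

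The bound \eqref{eq:low} is a consequence of Theorem \ref{T:chernoff} and the following statement about deterministic weights.

\begin{proposition}\label{P:low}
Let $n\ge2$, and let $\w$ be positive weights on $K_n$ such that the eigenvalues of $L$ on $\one^\perp$ lie in $[1,3]$. Then
\[
  \bP\big(\diam(\cT)\le r\big)\le\frac{52r^2}{n}\quad\text{for all }r>0,
  \qquad\text{and}\qquad
  \bE[\diam(\cT)]\le C\sqrt n.
\]
\end{proposition}

Fix such weights. As quadratic forms, $\Pi\le L\le3\Pi$, where $\Pi=I-\frac1n\one\one^{\mathsf T}$. After deleting the rows and columns in $S$, the matrix $\Pi$ has eigenvalues $|S|/n,1,\dots,1$. Therefore
\begin{equation}\label{eq:spec}
  \frac{|S|}{n}\le\lambda_1(S)\le\frac{3|S|}{n}
  \qquad\text{and}\qquad
  1\le\lambda_i(S)\le3\quad\text{for }i\ge2.
\end{equation}

\subsection{Distance to a subtree}

The next lemma bounds from both sides the distance from a random vertex to a known part of $\cT$. Extra edges of small weight also appear in \cite{PR05,MNS21}, and we refer to \cite{AG13} for their relation to the spectrum. We use them to reverse the direction of a path.

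\begin{lemma}\label{L:subtree}
Let $A\subseteq K_n$ be a tree, possibly a single vertex, and let $X$ be a uniform vertex independent of $\cT$. Then
\begin{align}
  \bP_A\big(d(X,A)>r\big)&\le\exp\Big(-\frac{r|A|}{3n}\Big)&&\text{for real }r\ge0,\label{eq:far}\\
  \bP_A\big(d(X,A)\le r\big)&\le\frac{26\,r(|A|+r)}{n}&&\text{for integer }r\ge1.\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:far} we may assume $|A|<n$. The matrix $I-L/3$ is stochastic and its off-diagonal entries are proportional to the weights. Holding steps do not affect loop erasure, so we may use this chain in Wilson's theorem. By \eqref{eq:spec}, when started at $X$ it avoids $A$ up to time $j=\lfloor r\rfloor$ with probability
\[
  \frac1n\big\langle\one,(I-L_A/3)^j\one\big\rangle
  \le\Big(1-\frac{|A|}{n}\Big)\Big(1-\frac{|A|}{3n}\Big)^j
  \le\exp\Big(-\frac{r|A|}{3n}\Big).
\]
Erasing loops only shortens the walk, so \eqref{eq:far} follows.

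For \eqref{eq:near} we may assume $|A|+r<n$. Let $q=1/r$, let $\gamma=(v_1,\dots,v_j)$ be a path disjoint from $A$ with $1\le j\le r$, and put $S=A\cup\gamma$. Write $\w(v_1,A)$ for the sum of the weights of the edges from $v_1$ to $A$, and consider
\[
  P(\gamma)=\w(v_1,A)\,\w(\gamma)\,\frac{D_S(0)}{D_A(0)},
  \qquad
  P'(\gamma)=q\,\w(\gamma)\,\frac{D_S(q)}{D_A(q)}.
\]
By Section \ref{SS:UST}, $P(\gamma)$ is the $\bP_A$-probability that the tree path from $v_j$ to $A$ runs backwards along $\gamma$ and then steps into $A$. Likewise, $P'(\gamma)$ is the probability that, in the weighted UST of $K_n(A,q)$, the path from $v_1$ to $A$ runs forwards along $\gamma$ and then takes the extra edge. In particular, for each fixed $v_1$ the numbers $P'(\gamma)$ sum to at most $1$.

We compare the two quantities. By \eqref{eq:interlace}, for $i\ge2$ the factor with index $i+j$ in the numerator below is at most the factor with index $i$ in the denominator. Dropping these pairs and using \eqref{eq:spec}, we get
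\[
  \frac{D_A(q)/D_A(0)}{D_S(q)/D_S(0)}
  =\frac{\prod_i\big(1+q/\lambda_i(A)\big)}{\prod_i\big(1+q/\lambda_i(S)\big)}
  \le\frac{1+q/\lambda_1(A)}{1+q/\lambda_1(S)}\,(1+q)^j
  \le\e\,\frac{\lambda_1(S)}{\lambda_1(A)}
  \le3\e\,\frac{|A|+r}{|A|}.
\]
The left side equals $qP(\gamma)/(\w(v_1,A)P'(\gamma))$. The expected number of vertices $v$ with $1\le d(v,A)\le r$ is thus
\[
  \sum_\gamma P(\gamma)\le3\e r\,\frac{|A|+r}{|A|}\sum_{v_1\notin A}\w(v_1,A)\le9\e r(|A|+r),
\]
because the last sum is $\langle\one_A,L\one_A\rangle\le3|A|$. Adding the vertices of $A$ and dividing by $n$ gives \eqref{eq:near}.
\end{proof}

\subsection{Building up the tree}

We now approximate $\cT$ by the subtrees spanned by more and more random vertices, following Aldous' chaining argument for the complete graph \cite{Ald91}.

\begin{proof}[Proof of Proposition \ref{P:low}]
The first claim is trivial for $r<1$. For $r\ge1$ it follows from \eqref{eq:near}, applied to a single vertex $A$ and to $\lfloor r\rfloor$.

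For the second claim, let $X_0,X_1,\dots$ be i.i.d.\ uniform vertices independent of $\cT$, and let $A_k$ be the smallest subtree of $\cT$ containing $X_0,\dots,X_k$. Given these vertices and a possible value $A$ of $A_k$, the events $\{A_k=A\}$ and $\{A\subseteq\cT\}$ coincide. Hence the law of $\cT$ given $A_k$ is $\bP_{A_k}$.

We first show that $A_k$ is large. Let $k,s\ge1$ and $r=\lceil2s/k\rceil\le3s$. The increments $d(X_{i+1},A_i)$, $0\le i<k$, add up to $|A_k|-1$. If $|A_k|\le s$, then at least half of them are at most $r$. By Markov's inequality and \eqref{eq:near},
\[
  \bP(|A_k|\le s)\le\frac2k\sum_{i<k}\bP\big(|A_i|\le s,\ d(X_{i+1},A_i)\le r\big)
  \le C\Big(\frac{s^2}{kn}+\frac sn\Big).
\]
Taking $s=n/u$ and integrating, we find for $1\le k\le\sqrt n$ that
\begin{equation}\label{eq:size}
  \bE\Big[\frac{n}{|A_k|}\Big]\le\sqrt{n/k}+C\int_{\sqrt{n/k}}^n\Big(\frac{n}{ku^2}+\frac1u\Big)du\le C\sqrt{n/k}.
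\end{equation}

Let $k_*$ be the largest power of two not exceeding $\sqrt n$. Define
\[
  \Delta_k=\max_{k<i\le2k}d(X_i,A_k)\quad\text{for }k<k_*,
  \qquad
  \Delta_{k_*}=\max_{v\in V}d(v,A_{k_*}).
\]
As $n\le4k_*^2$, a union bound and \eqref{eq:far} give $\bP(\Delta_k>r\mid A_k)\le4k^2\e^{-r|A_k|/(3n)}$ in both cases. So $\bE[\Delta_k\mid A_k]\le3(1+\log(4k^2))\,n/|A_k|$. Every vertex of $A_{2k}$ is within distance $\Delta_k$ of $A_k$, and \eqref{eq:size} yields
\begin{equation}\label{eq:chain}
  \bE\Big[\max_{v\in V}d(v,A_1)\Big]\le\sum_{k=1,2,4,\dots,k_*}\bE[\Delta_k]
  \le C\sqrt n\sum_{i\ge0}\frac{i+1}{2^{i/2}}\le C\sqrt n.
\end{equation}

Finally, let $o$ be the vertex common to the three tree paths between $X_0,X_1,X_2$. For $v\ne o$, the component of $v$ in $\cT-o$ contains $X_i$ for at most one $i\in\{0,1,2\}$. The distance from $v$ to the path between the other two points is then $d(v,o)$. Each of the three paths can play the role of $A_1$ in \eqref{eq:chain}, and $\diam(\cT)\le2\max_vd(v,o)$. This proves the second claim.
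\end{proof}

\subsection{Concentration of the Laplacian}

\begin{proof}[Proof of \eqref{eq:low} in Theorem \ref{T:main}]
Let $t=\big(200\log n/(c_\mu n)\big)^{1/\alpha}$. Then $\beta t\le1$, and $t\le\varrho$ for large $n$, so that
\[
  M:=n\,\E[\w(e)]\ge n\,\e^{-\beta t}F_\mu(t)\ge60\log n.
\]
The summands in \eqref{eq:Lap} are independent, positive semidefinite and of norm at most $2$, and $\E L=MI$ on $\one^\perp$. By Theorem \ref{T:chernoff}, with probability at least $1-2n^{-2}$ the weights $2\w/M$ satisfy the hypothesis of Proposition \ref{P:low}. Rescaling the weights does not change \eqref{eq:law}. The event in \eqref{eq:low} therefore fails with probability at most $2n^{-2}+52/C_1^2+C/C_1$, which is below $\delta$ once $C_1=C_1(\delta)$ and $n$ are large.
\end{proof}

\section{High disorder}\label{S:high}

We prove the following bound, which gives \eqref{eq:high} with $C_2=g^5$ for a large enough $g=g(\delta)$.

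\begin{proposition}\label{P:high}
Let $\mu$ satisfy Assumption \ref{as:mu} and let $\beta\ge c_+n^{1/\alpha+1/3}$. For every fixed $g\ge1$,
\[
  \widehat\P\big(g^{-1}n^{1/3}\le\diam(\cT)\le g^5n^{1/3}\big)\ge1-Cg^{-3}-o(1).
\]
\end{proposition}

Realize the environment as $\omega_e=F_\mu^{-1}(U_e)$, where the $U_e$ are i.i.d.\ uniform on $(0,1)$ and $F_\mu^{-1}$ is the generalized inverse. Give the edge $e$ the \textit{label} $\xi_e=\log(nU_e)$, which has density $\e^x/n$ on $(-\infty,\log n)$. Let $G_s$ be the graph on $V$ formed by the edges with label at most $s$. For $s\le\log n$, it is distributed as $G_{n,p}$ with $np=\e^s$. We look at the snapshots
\[
  s_i=(11/10)^i\,g\,n^{-1/3},\qquad 0\le i\le m+1,
\]
where $m$ is the first index with $s_m\ge\frac1{10}\log n$. For large $n$ we have $m=O(\log n)$ and $s_m\le0.11\log n$. Let $\cC_i$ be the vertex set of the largest component of $G_{s_i}$, with ties broken in favor of the component containing the smallest vertex.

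The proof has three ingredients:
\begin{enumerate}
  \item Lemma \ref{L:paths}: paths in near-critical and subcritical random graphs are short.
  \item Lemma \ref{L:giant}: the set $\cC_i$ is so large that $G_{s_{i+2}}-\cC_i$ is subcritical.
  \item Lemma \ref{L:gap}: tree paths between vertices of $\cC_i$ stay in $G_{s_{i+1}}$.
\end{enumerate}

\subsection{Long paths}

Write $\ell(H)$ for the largest number of vertices on a path in $H$. We bound it through a version of Kolmogorov's estimate for branching processes. One-arm estimates were applied to the diameter of critical random graphs in \cite{NP08}, and Blanc-Renaudie \cite{BR23} combined such an estimate with the BK inequality to bound the longest path in a critical random digraph.

\begin{lemma}\label{L:paths}
\leavevmode
\begin{enumerate}[(i)]
  \item If $s\ge n^{-1/3}$, then $\E[\ell(G_s)]\le Cns^2$, and two given distinct vertices are connected in $G_s$ with probability at most $Cs^2$.
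  \item If $N\le n$ and $Np\le\e^{-\epsilon}$ with $0<\epsilon\le n$, then $\E[\ell(G_{N,p})]\le20(n/\epsilon)^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Graphs with at most one vertex pose no problem, so let $2\le N\le n$ and $Np\le\e^s$, where $s$ is any real number. Let $\theta_r$ be the probability that a path with $r$ edges starts at a given vertex $v$ of $G_{N,p}$. Let $B_u$ be the event that such a path starts at $u$ in $G_{N,p}-v$, so that $\P(B_u)\le\theta_r$. Conditioning on $G_{N,p}-v$ and applying Harris' inequality gives
\[
  1-\theta_{r+1}=\E\prod_{u\ne v}(1-p\one_{B_u})\ge(1-p\theta_r)^N.
\]
Put $x=Np\theta_r$. If $x\le2$, the right side is at least $(1-x/2)^2$ by Bernoulli's inequality, and hence $\theta_{r+1}\le x-x^2/4\le x/(1+x/4)$. If $x>2$, the bound $\theta_{r+1}\le x/(1+x/4)$ is trivial. Thus $1/\theta_{r+1}\ge\e^{-s}/\theta_r+1/4$, where $1/0=\infty$. Since $\theta_0=1$, induction and the AM--GM inequality show that
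\begin{equation}\label{eq:arm}
  \frac1{\theta_r}\ge\frac14\sum_{j=0}^r\e^{-sj}\ge\frac r4\,\e^{-sr/2}.
\end{equation}

Let $r\ge1$. All but at most $2r$ vertices of a path are the start of two edge-disjoint paths with $r$ edges. By the BK inequality and \eqref{eq:arm},
\begin{equation}\label{eq:longest}
  \E[\ell(G_{N,p})]\le2r+N\theta_r^2\le2r+16\,n\,\e^{sr}r^{-2}.
\end{equation}
Similarly, a path from $u$ to $v$ either has at most $2r$ edges, or contains edge-disjoint paths with $r$ edges from $u$ and from $v$. Counting the paths of the first kind, we obtain for $N=n$ that
\begin{equation}\label{eq:twopoint}
  \P(u\leftrightarrow v)\le\frac1n\sum_{j=1}^{2r}\e^{sj}+16\,\e^{sr}r^{-2}.
\end{equation}
Part (i) is trivial for $s>1$. For $s\le1$, take $r=\lceil1/s\rceil$ in \eqref{eq:longest} and \eqref{eq:twopoint}, and use $1/s\le ns^2$. For (ii), take $s=-\epsilon$ and $r=\lceil(n/\epsilon)^{1/4}\rceil$ in \eqref{eq:longest}, and use $\e^{-\epsilon r}\le1/(\epsilon r)$.
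\end{proof}

\subsection{Size of the giant}

Only a lower bound on the largest component is needed. We obtain it from the usual exploration process \cite{Kar90} and a reversed martingale, as used for instance in \cite{JLTV12}.

\begin{lemma}\label{L:giant}
Let $0<s\le\log n$, $\sigma=\min\{s,1\}$ and $\eta=\frac18\sigma\e^{-3s/2}$. With probability at least $1-1/(n\eta^3)$, the graph $G_s$ has a component with at least $n(1-\e^{-5s/4})$ vertices.
\end{lemma}

\begin{proof}
Let $p=\e^s/n$ and let $\chi_{k,v}$, for $k\ge1$ and $v\in V$, be i.i.d.\ Bernoulli$(p)$ variables. We generate the components of $G_{n,p}$ as follows. At step $k$, pick a discovered vertex $v_k$ that was not picked before. If there is none, start a new component by discovering and picking a new vertex. Then join $v_k$ to each undiscovered $v$ with $\chi_{k,v}=1$, and declare these vertices discovered.

Let $N_k$ be the number of $v\in V$ with $\chi_{j,v}=1$ for some $j\le k$. All of them have been discovered after step $k$, so $N_k>k$ implies that $v_{k+1}$ lies in the component of $v_k$. Put
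\[
  a=\e^{-5s/4}-\e^{-3s/2}\ge\eta,\qquad b=1-\e^{-3s/2}\le\tfrac32\sigma.
\]
If $N_k>k$ for all integers $k\in[an,bn]$, then some component has at least $(b-a)n$ vertices, which is the required size.

The power series of the exponential shows that $b\e^s=\e^s-\e^{-s/2}\ge\frac32s+\frac38s^2$. Using $1-\e^{-3\sigma^2/8}\ge\sigma^2/4$ and then $b\le2\sigma(1-\eta)$, we get
\[
  1-\exp(-b\e^s)\ge b+\e^{-3s/2}\big(1-\e^{-3\sigma^2/8}\big)\ge b+2\sigma\eta\ge\frac{b}{1-\eta}.
\]
By concavity, $\E N_k\ge n(1-\e^{-pk})\ge k/(1-\eta)$ for all $k\le bn$. In this range, $N_k\le k$ therefore forces $M_k:=N_k/\E N_k\le1-\eta$.

Now $N_k$ counts how many of $n$ i.i.d.\ geometric variables are at most $k$. Given $N_{k+1},N_{k+2},\dots$, it is binomial with parameters $N_{k+1}$ and $\E N_k/\E N_{k+1}$. So $(M_k)$ is a reversed martingale with mean $1$, and $\mathrm{Var}(M_k)\le1/\E N_k\le1/(\eta n)$ for $k\in[an,bn]$. By Doob's maximal inequality, the probability that $M_k\le1-\eta$ for some such $k$ is at most $1/(n\eta^3)$.
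\end{proof}

\subsection{Gap in edge weights}

Let $\cE$ be the event that, for all $i\le m$ and all $u,v\in\cC_i$, the path in $\cT$ from $u$ to $v$ is contained in $G_{s_{i+1}}$. The next lemma takes the place of \cite[Lemma 4.3]{MSS24}, and it is the only step of this section that involves $\beta$ or $\mu$.

\begin{lemma}\label{L:gap}
In the setting of Proposition \ref{P:high}, we have $\widehat\P(\cE^c)\le Cg^{-3}+o(1)$.
\end{lemma}

\begin{proof}
Call a pair of edges $(e,f)$ \textit{bad} if $\xi_f\le s_i<s_{i+1}<\xi_e$ for some $i\le m$, and $e$ and $f$ lie on a common cycle of $G_{\xi_e}$. This property depends only on the labels.

Suppose that $\cE$ fails for $i,u,v$, and take a path from $u$ to $v$ in $G_{s_i}$. The tree path from $u$ to $v$ is covered by the tree paths between the endpoints of its edges. So for one of these edges $f$, the tree path between the endpoints is not contained in $G_{s_{i+1}}$. Let $e$ be the edge of largest label on that tree path. Then $(e,f)$ is bad, $e\in\cT$, $f\notin\cT$, and $\cT-e+f$ is a spanning tree. For fixed $(e,f)$, the map $T\mapsto T-e+f$ is injective on such trees and multiplies the weight by $\w(f)/\w(e)$, so these trees have total probability at most $\w(e)/\w(f)$. Hence
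\begin{equation}\label{eq:swap}
  \widehat\P(\cE^c)\le\E\sum_{(e,f)\text{ bad}}\frac{\w(e)}{\w(f)}.
\end{equation}

We have $\w(e)=\exp(-h(\xi_e))$ with the non-decreasing function $h(s)=\beta F_\mu^{-1}(\e^s/n)$. For large $n$ and $-1\le s\le s_m+1$, Assumption \ref{as:mu} gives $h(s)=\beta(\e^s/(c_\mu n))^{1/\alpha}$, and so $h'(s)\ge n^{1/3}$ by the choice of $c_+$. Consider a bad pair with labels $x=\xi_f$ and $y=\xi_e$. Since $x\le s_i<s_{i+1}<y$ for some $s_i\in[s_0,s_m]$,
\[
  y\ge s_0,\qquad x\le\tfrac{10}{11}y,\qquad
  \frac{\w(e)}{\w(f)}\le\exp\big(-n^{1/3}\min\{y-x,1\}\big).
\]
The pairs with $y-x>1$ thus contribute at most $n^4\exp(-n^{1/3})=o(1)$ to \eqref{eq:swap}.

For the other pairs $x<y\le11$, so the joint density of the two labels is at most $Cn^{-2}$. Condition on these labels. If $e$ and $f$ are disjoint, a common cycle requires two edge-disjoint paths in $G_y-e-f$ that match the endpoints of $e$ with those of $f$. By the BK inequality and Lemma \ref{L:paths}(i), this has probability at most $Cy^4$. If $e$ and $f$ share a vertex, their other endpoints must be connected in $G_y-e-f$, which has probability at most $Cy^2$. Summed over all pairs, these probabilities are at most $C(n^4y^4+n^3y^2)\le Cn^4y^4$. The remaining part of \eqref{eq:swap} is therefore at most
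\[
  Cn^2\int_{s_0}^\infty\int_{-\infty}^{10y/11}y^4\,\e^{-n^{1/3}(y-x)}\,dx\,dy
  =C\int_g^\infty z^4\e^{-z/11}\,dz\le Cg^{-3}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P:high}}

Let $\cG$ be the event that $\cE$ holds, that $\cC_m=V$, and that $n-|\cC_i|\le n\e^{-5s_i/4}$ for all $i\le m$. The failure probabilities from Lemma \ref{L:giant} sum to at most
\[
  \sum_{i:\,s_i\le1}\frac{C}{ns_i^3}+C(m+1)\frac{\e^{9s_m/2}}{n}\le Cg^{-3}+o(1).
\]
Moreover, $G_{s_m}$ is connected with probability $1-o(1)$, because $\e^{s_m}\ge n^{1/10}$. Together with Lemma \ref{L:gap}, this gives $\widehat\P(\cG^c)\le Cg^{-3}+o(1)$.

\medskip\noindent\textbf{Upper bound.}
Assume that $\cG$ holds and let $\gamma$ be a path in $\cT$. Let $I_i$ be the shortest subpath of $\gamma$, possibly empty, that contains all vertices of $\gamma$ in $\cC_i$. Then $I_m=\gamma$, and $I_i\subseteq G_{s_{i+1}}$ by $\cE$. Removing the vertices of $I_i$ from $I_{i+1}$ leaves at most two paths, and they lie in $G_{s_{i+2}}-\cC_i$. This is true whether or not the sets $\cC_i$ are nested. Consequently,
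\begin{equation}\label{eq:telescope}
  \diam(\cT)\le\ell(G_{s_1})+2\sum_{i<m}\ell(G_{s_{i+2}}-\cC_i)\qquad\text{on }\cG.
\end{equation}

Fix $i<m$ and $S\subseteq V$ with $n-|S|\le n\e^{-5s_i/4}$. The graph $G_{s_{i+2}}-S$ is distributed as $G_{N,p}$ with
\[
  Np\le\exp(1.21s_i-1.25s_i)=\e^{-s_i/25}.
\]
The event $\{\cC_i=S\}$ says that $S$ is a component of $G_{s_i}$, and that no component of $G_{s_i}-S$ is ranked above $S$. The first condition involves only the edges that meet $S$. The second involves only the other edges, and is preserved when their labels increase. On the other hand, $\ell(G_{s_{i+2}}-S)$ is a non-increasing function of these labels. Harris' inequality and Lemma \ref{L:paths}(ii) give
\[
  \E\big[\ell(G_{s_{i+2}}-S)\mid\cC_i=S\big]\le\E\big[\ell(G_{s_{i+2}}-S)\big]\le C(n/s_i)^{1/4}.
\]
Inserting this and Lemma \ref{L:paths}(i) into \eqref{eq:telescope}, we obtain
\[
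  \widehat\E\big[\diam(\cT)\one_\cG\big]\le Cns_1^2+C\sum_{i<m}(n/s_i)^{1/4}\le Cg^2n^{1/3}.
\]
By Markov's inequality, $\widehat\P\big(\cG,\ \diam(\cT)>g^5n^{1/3}\big)\le Cg^{-3}$.

\medskip\noindent\textbf{Lower bound.}
Let $Z$ be the number of oriented paths in $G_{s_1}$ with at most $1/s_0=g^{-1}n^{1/3}$ edges, single vertices included. For large $n$,
\[
  \E Z\le n\sum_{0\le j\le1/s_0}\e^{s_1j}\le Cn/s_0.
\]
Suppose that $\cG$ holds and $\diam(\cT)\le1/s_0$. Then the tree path between any ordered pair of vertices of $\cC_0$ is counted by $Z$. As $|\cC_0|\ge n(1-\e^{-5s_0/4})\ge ns_0$ for large $n$, we have $Z\ge(ns_0)^2$. By Markov's inequality, this has probability at most $C/(ns_0^3)=Cg^{-3}$.

This completes the proof of Proposition \ref{P:high}, and with it the proof of Theorem \ref{T:main}.\qed

\begin{remark}
The tree entered this last subsection only through the event $\cE$. For the MST of the labels, $\cE$ always holds by Kruskal's algorithm. Lemmas \ref{L:paths} and \ref{L:giant} and the argument above therefore also show that the MST of $K_n$ has diameter of order $n^{1/3}$ in probability, as first proved in \cite{ABR09}.
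\end{remark}

\begin{thebibliography}{99}

\bibitem{ABR09} L. Addario-Berry, N. Broutin and B. Reed, ``Critical random graphs and the structure of a minimum spanning tree'', \textit{Random Structures Algorithms} 35 (2009), 323--347.

\bibitem{Ald90} D. Aldous, ``The random walk construction of uniform spanning trees and uniform labelled trees'', \textit{SIAM J. Discrete Math.} 3 (1990), 450--465.

\bibitem{Ald91} D. Aldous, ``The continuum random tree. I'', \textit{Ann. Probab.} 19 (1991), 1--28.

\bibitem{AG13} L. Avena and A. Gaudilli\`ere, ``Random spanning forests, Markov matrix spectra and well distributed points'', arXiv:1310.1723 (2013).

\bibitem{BK85} J. van den Berg and H. Kesten, ``Inequalities with applications to percolation and reliability'', \textit{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{BR23} A. Blanc-Renaudie, ``Diameter and long paths in critical digraph'', arXiv:2305.04815 (2023).

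\bibitem{Bol01} B. Bollob\'as, \textit{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{Cai26} G. Cai, ``A quadratic ancestor inequality for spanning trees'', arXiv:2610.22180 (2026).

\bibitem{CHL12} F. Chung, P. Horn and L. Lu, ``Diameter of random spanning trees in a given graph'', \textit{J. Graph Theory} 69 (2012), 223--240.

\bibitem{Har60} T. E. Harris, ``A lower bound for the critical probability in a certain percolation process'', \textit{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{JLTV12} S. Janson, T. \L uczak, T. Turova and T. Vallier, ``Bootstrap percolation on the random graph $G_{n,p}$'', \textit{Ann. Appl. Probab.} 22 (2012), 1989--2047.

\bibitem{Kar90} R. M. Karp, ``The transitive closure of a random digraph'', \textit{Random Structures Algorithms} 1 (1990), 73--93.

\bibitem{Kus24} \'A. K\'usz, ``The diameter of random spanning trees interpolating between the UST and the MST of the complete graph'', arXiv:2410.18269 (2024).

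\bibitem{LP16} R. Lyons and Y. Peres, \textit{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{Mak25} L. Makowiec, ``Observables of random spanning trees in random environment'', PhD thesis, National University of Singapore, arXiv:2507.07702 (2025).

\bibitem{MSS23} L. Makowiec, M. Salvi and R. Sun, ``Diameter of uniform spanning trees on random weighted graphs'', arXiv:2311.01808 (2023).

\bibitem{MSS24} L. Makowiec, M. Salvi and R. Sun, ``Random spanning trees in random environment'', arXiv:2410.16830 (2024).

\bibitem{MNS21} P. Michaeli, A. Nachmias and M. Shalev, ``The diameter of uniform spanning trees in high dimensions'', \textit{Probab. Theory Related Fields} 179 (2021), 261--294.

\bibitem{NP08} A. Nachmias and Y. Peres, ``Critical random graphs: diameter and mixing time'', \textit{Ann. Probab.} 36 (2008), 1267--1286.

\bibitem{PR05} Y. Peres and D. Revelle, ``Scaling limits of the uniform spanning tree and loop-erased random walk on finite graphs'', arXiv:math/0410430 (2005).

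\bibitem{Tro12} J. A. Tropp, ``User-friendly tail bounds for sums of random matrices'', \textit{Found. Comput. Math.} 12 (2012), 389--434.

\end{thebibliography}

\end{document}
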